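\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{times}

\numberwithin{equation}{section}

\newcommand{\calC}{\mathcal{C}}
\newcommand{\bbF}{\mathbb{F}}
\newcommand{\bbQ}{\mathbb{Q}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbZ}{\mathbb{Z}}
\DeclareMathOperator{\Aut}{Aut}

\begin{document}
\title[Quadratic residues and supersingular K3 surfaces]
{Quadratic residues modulo $23$ and Kond\=o's automorphism groups of
supersingular K3 surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Kond\=o's theorem that every maximal subgroup of the
Mathieu group $M_{23}$ having three orbits on 24 letters acts on a supersingular
$K3$ surface of Artin invariant 1. The proof has no case distinctions and uses no
list of subgroups or of lattices. If the orbits have lengths $1, a, b$, the
characteristic is the unique prime factor of $ab$ which is not a square
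modulo 23.
\end{abstract}
\maketitle

\section{Introduction}

Let $X$ be a $K3$ surface over an algebraically closed field $k$. The
{\it symplectic} automorphisms of $X$ are those acting as the identity on the line
$H^0(X,\Omega^2_X)$. By a theorem of Mukai \cite{M}, the finite groups which act
symplectically on complex $K3$ surfaces are the subgroups of $M_{23}$ having five
or more orbits on 24 letters. Larger groups occur in positive characteristic (see
Dolgachev and Keum \cite{DK}). In particular Kond\=o \cite{K2} proved that each of
the six maximal subgroups of $M_{23}$ with three orbits, among them $M_{22}$ and
$M_{11}$, acts on a supersingular $K3$ surface of Artin invariant 1.

Kond\=o's proof adapts an idea from Mukai's appendix to \cite{K1}. The group $G$
acts on the Niemeier lattice $N$ of type $A_1^{24}$, and the complement $N_G$ of
the invariant lattice $N^G$ has rank 21. He adds a vector $h$ of norm
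$n = |\det N_G|$, enlarges $\bbZ h \oplus N_G$ to the N\'eron-Severi lattice of a
supersingular $K3$ surface, and applies Ogus's Torelli theorem. The main work is
the enlargement, and it is done six times: for each group one finds $N^G$ from the
position of the orbits in the Golay code, computes its discriminant form, and
chooses a prime and an isotropic subgroup.

Ohashi and Sch\"utt \cite{OS} obtained these actions again in their classification
of finite symplectic groups for Artin invariant 1 (see also Wang and Zheng
\cite{WZ1}). They compute with the discriminant forms in H\"ohn and Mason's list
\cite{HM} of the fixed-point sublattices of the Leech lattice. The recent
classifications in characteristics 7 and 5 (\cite{WZ2}, \cite{Nu}) quote \cite{OS}
for Artin invariant 1.

In this note we keep the framework of Mukai and Kond\=o, and replace the separate
computations by one formula. The point is that $M_{23}$ itself fixes a sublattice
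of $N$ of rank 2 and determinant 23. By Cramer's rule, this forces the dual lattice
$N_G^*$ to contain a vector $\theta$ of norm $23/n$ modulo 2, whatever $G$ is. The
gluing of $h$ to $N_G$ is therefore governed by the polynomial $t^2+23$. On the
other hand, if the orbits have lengths $1,a,b$, the equation $a+b=23$ implies that
$n = pm$, where $p \geq 5$ is a prime not dividing $m$ and $t^2+23$ has a root $t$
modulo $2m$. The N\'eron-Severi lattice is then
$$(\bbZ h \oplus N_G) + \bbZ \Bigl( \frac{t}{m}\, h + p\,\theta \Bigr).$$
As in the earlier proofs, we pass from this lattice to a surface by the general
theorems of Rudakov-Shafarevich and Ogus, stated in \ref{NS}. The only property of
the subgroup $G$ that we use is its number of orbits.

\section{Lattices}

\subsection{Preliminaries}\label{Pre}
All lattices are integral and non-degenerate. We write $\langle x,y \rangle$ for the
bilinear form and $x^2$ for the {\it norm} $\langle x,x \rangle$. A {\it root} is a
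vector of norm $-2$. For a lattice $L$ with dual $L^* \subset L \otimes \bbQ$, put
$d(L) = |\det L| = |L^*/L|$. If $L$ has finite index in a lattice $L'$, then
\begin{equation}\label{index}
d(L) = [L':L]^2\, d(L').
\end{equation}
In particular a sublattice whose determinant is square-free is primitive.

Let $K$ be a primitive sublattice of a unimodular lattice $L$, and $M$ its
orthogonal complement. The orthogonal projections map $L$ onto $K^*$ and onto
$M^*$, and they induce isomorphisms
\begin{equation}\label{proj}
K^*/K \cong L/(K \oplus M) \cong M^*/M
\end{equation}
(Nikulin \cite{N}, \S 1.6). In particular $d(K) = d(M)$.

\subsection{The N\'eron-Severi lattice and the Torelli theorem}\label{NS}
Let $k$ have characteristic $p \geq 5$. A $K3$ surface $X$ over $k$ is
{\it supersingular} if its N\'eron-Severi lattice $S_X$ has rank 22. In that case
$S_X$ is even of signature $(1,21)$ and $S_X^*/S_X \cong (\bbZ/p\bbZ)^{2\sigma}$,
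where $\sigma$ is the {\it Artin invariant} (\cite{A}). We need three standard facts.

\smallskip
(A) There is a supersingular $K3$ surface $X$ over $k$ with $\sigma = 1$
(Ogus \cite{O1}, \S 7). Every even lattice $S$ of signature $(1,21)$ with
$S^*/S \cong (\bbZ/p\bbZ)^2$ is isometric to $S_X$ (Rudakov-Shafarevich \cite{RS},
\S 1).

\smallskip
(B) The hyperplanes orthogonal to the roots of $S_X$ cut the set
$\{ x \in S_X \otimes \bbR \mid x^2 > 0 \}$ into open chambers. One of them is the
ample cone, and the group generated by $-1$ and the reflections in roots permutes
them transitively (Ogus \cite{O2}, 1.10; see also \cite{H}, Chap.~8).

\smallskip
(C) If $X$ is supersingular, an isometry of $S_X$ which preserves the ample cone
and acts trivially on $S_X^*/S_X$ is induced by a unique automorphism of $X$.

\smallskip
\noindent
Fact (C) is a special case of the Torelli theorem (Ogus \cite{O2}, Theorems II and
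II$''$). That theorem requires the isometry to preserve the ample cone and the
period. The period is a subspace of $(pS_X^*/pS_X) \otimes k$, so it is preserved
when the action on $S_X^*/S_X$ is trivial.

\subsection{The Niemeier lattice and the Mathieu group}\label{Nie}
Let $x_0, \dots, x_{23}$ be mutually orthogonal vectors of norm $-2$, and let
$\calC \subset \bbF_2^{24}$ be the binary Golay code. Then
$$N = \Bigl\{ \frac12 \sum_i \lambda_i x_i \ \Bigm| \ \lambda_i \in \bbZ, \
(\lambda_i \bmod 2)_i \in \calC \Bigr\}$$
is an even unimodular negative definite lattice (\cite{CS}, Chap.~16). Its only
roots are the $\pm x_i$, because the non-zero words of $\calC$ have weight at least
8. The group $M_{23}$ consists of the permutations of the letters $0, \dots, 23$
which preserve $\calC$ and fix $0$. It acts faithfully on $N$ by permuting the $x_i$.

Since $(1,\dots,1) \in \calC$, the vector $c = (x_0 + \dots + x_{23})/2$ lies in
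$N$. It is orthogonal to no root. The vectors $x_0$ and $c$ are fixed by $M_{23}$,
and their Gram determinant is
\begin{equation}\label{23}
\det \begin{pmatrix} -2 & -1 \\ -1 & -12 \end{pmatrix} = 23.
\end{equation}

\section{Wild symplectic automorphisms}

Our aim is the following form of Kond\=o's result (\cite{K2}, Theorem 3.1). The
subgroup is not assumed to be maximal.

\subsection{Theorem}\label{Main}
{\it Let $G$ be a subgroup of $M_{23}$ with three orbits on the $24$ letters, of
lengths $1, a, b$. Let $p$ be the unique prime factor of $ab$ which is not a square
modulo $23$. Then $G$ acts faithfully on a supersingular $K3$ surface of Artin
invariant $1$ in characteristic $p$.}

\medskip

We begin with the prime, and then construct the lattice.

\subsection{Lemma}\label{Prime}
{\it Let $a, b$ be positive integers with $a+b = 23$. Then exactly one prime factor
$p$ of $ab$ is a non-square modulo $23$. Moreover $p \geq 5$, $p^2 \nmid ab$, and
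there is an integer $t$ such that $4ab/p$ divides $t^2+23$.}

\begin{proof}
Modulo 23 we have $b \equiv -a \not\equiv 0$, and $-1$ is a non-square. So exactly
one of $a, b$ is a non-square. Since $2 \equiv 5^2$ and $3 \equiv 7^2$, a
non-square prime is at least 5. As $a, b < 5^2$, each of $a, b$ has at most one
such prime factor, counted with multiplicity. Hence the non-square has one and the
square has none.

For every odd prime $\ell$ dividing $ab/p$, quadratic reciprocity now gives
$\bigl(\frac{-23}{\ell}\bigr) = \bigl(\frac{\ell}{23}\bigr) = 1$. Also
$-23 \equiv 1 \pmod 8$. Thus $-23$ is a square modulo every power of such an $\ell$
and modulo every power of 2, and $t$ exists by the Chinese remainder theorem.
\end{proof}

\subsection{Lemma}\label{Key}
{\it Let $G$ and $p$ be as in Theorem $\ref{Main}$. There is an even lattice $S$ of
signature $(1,21)$ with $S^*/S \cong (\bbZ/p\bbZ)^2$ on which $G$ acts faithfully.
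The action is trivial on $S^*/S$, and it fixes a vector $h \in S$ of positive norm
which is orthogonal to no root of $S$.}

\begin{proof}
Let $N^G$ be the sublattice of $N$ fixed by $G$ and $N_G$ its orthogonal
complement. Their ranks are 3 and 21. Put $n = d(N^G) = d(N_G)$. This number is
even, since modulo 2 a Gram matrix of $N^G$ is alternating of odd size.

The sums of the $x_i$ over the three orbits are mutually orthogonal, of norms
$-2, -2a, -2b$. Their span contains $2N^G$ but not $c$, so its index in $N^G$ is
$2^j$ for some $j \geq 1$. By (\ref{index}), $n = 8ab/4^j$. Hence, with $t$ as in
Lemma \ref{Prime}, we can write
\begin{equation}\label{pm}
n = pm, \qquad p \nmid m, \qquad t^2 + 23 \equiv 0 \pmod{2m}.
\end{equation}
As $23 \nmid m$, the integers $t$ and $m$ are coprime.

\smallskip
{\it The vector $\theta$.}
By (\ref{23}), $x_0$ and $c$ span a primitive sublattice of $N^G$, so they extend
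to a basis $x_0, c, e$ of $N^G$. Let $u \in (N^G)^*$ be the third vector of the
dual basis. The Gram matrices of the two bases are inverse to each other, and
$\det N^G = -n$. So Cramer's rule and (\ref{23}) give $u^2 = -23/n$. By \ref{Pre}
there is a $\theta \in N_G^*$ with $u + \theta \in N$. Since $N$ is even,
\begin{equation}\label{theta}
\theta^2 \equiv 23/n \pmod{2\bbZ}.
\end{equation}

\smallskip
{\it The lattice $S$.}
Let $T$ be the even lattice $\bbZ h \oplus N_G$, where $h^2 = n$, and put
$$z = \frac{t}{m}\, h + p\,\theta, \qquad S = T + \bbZ z.$$
We have $z \in T^*$ because $\langle z,h \rangle = tp$ and $\theta \in N_G^*$.
By (\ref{pm}) and (\ref{theta}),
$$z^2 \equiv \frac{p\,(t^2+23)}{m} \equiv 0 \pmod{2\bbZ}.$$
Therefore $S$ is an even lattice of signature $(1,21)$, and
$T \subset S \subset S^* \subset T^*$.

The vector $mz = th + n\theta$ lies in $T$, whereas for $0 < i < m$ the coefficient
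$it/m$ of $h$ in $iz$ is not an integer. This shows both that $[S:T] = m$ and that
the orthogonal complement of $h$ in $S$ is exactly $N_G$. The latter contains no
root, because it is orthogonal to $c$. By (\ref{index}), the group $S^*/S$ has
order $n^2/m^2 = p^2$. It is killed by $n = pm$, since $nT^* \subset T$. As
$p \nmid m$, it is isomorphic to $(\bbZ/p\bbZ)^2$.

\smallskip
{\it The action of $G$.}
The group $G$ acts faithfully on $N$ and trivially on $N^G$, hence faithfully on
$N_G$. Extend the action to $T \otimes \bbQ$ by fixing $h$. Every $v \in N_G^*$ is
the projection of some $y \in N$, and for $g \in G$ we get
$$gv - v = gy - y \in N \cap (N_G \otimes \bbQ) = N_G.$$
Consequently $(g-1)S^* \subset (g-1)T^* \subset N_G \subset S$. So $G$ preserves
$S$ and acts trivially on $S^*/S$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Main}]
Take $S$ and $h$ from Lemma \ref{Key}. Since $p \geq 5$, the facts in \ref{NS}
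apply. By (A), we may identify $S$ with $S_X$ for a supersingular $K3$ surface $X$
of Artin invariant 1 in characteristic $p$. The vector $h$ lies in an open chamber,
and by (B) we may choose the identification so that this chamber is the ample cone.
The group $G$ permutes the chambers and fixes $h$, so it preserves the ample cone.
By (C), its faithful action on $S_X$ lifts to an embedding of $G$ in $\Aut(X)$.
\end{proof}

\subsection{Corollary}\label{Cor}
{\it The actions constructed above are symplectic.}

\begin{proof}
An automorphism of a supersingular $K3$ surface $X$ which acts trivially on
$S_X^*/S_X$ is symplectic. This follows from work of Nygaard \cite{Ny}; see
\cite{OS}, Theorem 3.1. (For $M_{22}$, $M_{11}$ and $A_8$ it is enough to observe,
as in \cite{K2}, that a non-abelian simple group has no non-trivial homomorphism
to $k^*$.)
\end{proof}

Table 1 shows what the theorem gives for the six maximal subgroups, in the notation
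of \cite{C}. The characteristics agree with those found in \cite{K2}. The table
plays no part in the proofs above.

\begin{table}[h]
\[
\begin{array}{llrr}
G & [1,a,b] & \quad p & \quad 4ab/p \\
\noalign{\smallskip}\hline\noalign{\smallskip}
M_{22} & [1,1,22] & 11 & 8 \\
L_3(4):2 & [1,2,21] & 7 & 24 \\
2^4:A_7 & [1,7,16] & 7 & 64 \\
A_8 & [1,8,15] & 5 & 96 \\
M_{11} & [1,11,12] & 11 & 48 \\
2^4:(3 \times A_5):2 & [1,3,20] & 5 & 48
\end{array}
\]
\caption{}
\end{table}

\subsection{Remark}
Every entry in the last column divides $192 = 13^2+23$. So one may take $t = 13$
for all six groups, and a reader who accepts the orbit lengths in Table 1 can do
without Lemma \ref{Prime}.

\end{document}
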